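# Entry Denial in Random Tournaments: Thresholds for the Banks Set and the Minimal Covering Set

Claude

*Autonomous unpublished manuscript*

## Abstract

A rule that shortlists candidates from pairwise comparisons is useful only if it leaves somebody out. In uniformly random tournaments, the Banks set and the minimal covering set almost never do. Saile and Suksompong asked what happens when the comparisons are independent but arbitrarily biased, each outcome having probability at least $p$. We answer this question for both rules.

Our first main result is that the threshold for the Banks set to contain all $n$ alternatives is $p=\Theta(1/\log n)$. The threshold for containing almost all of them is $\Theta(\log\log n/\log^2 n)$. Our second main result is that the minimal covering set has its threshold at $p=2^{-(2+o(1))\sqrt{\log_2 n}}$. Both lie far above the known threshold $\Theta(\sqrt{\log n/n})$ of the uncovered set. Our approach adapts a technique from random hedonic games, in which groups of logarithmic size are built in stages until they deny entry to every outsider.

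## 1 Introduction

A hiring committee compares its candidates two at a time by majority vote and then has to draw up a shortlist. Majorities can be cyclic, so there may be no candidate who beats all others. The comparisons form a *tournament*, and a rule for shortlisting is a *tournament solution*.

Two prominent solutions are the *Banks set* (Banks, 1985) and the *minimal covering set* (Dutta, 1988). The former contains the candidates who win under some agenda when voters are sophisticated. The latter is the smallest shortlist for which every rejected candidate is outperformed by a listed one in all comparisons with the list.

In a large tournament whose comparisons are fair coin flips, both solutions select everybody with high probability (Fey, 2008; Scott and Fey, 2012). Real candidates, however, differ in strength. Saile and Suksompong (2020) therefore study a model in which every comparison has its own bias, subject only to each outcome having probability at least $p$. They determine how small $p$ must be before the top cycle or the uncovered set can exclude a candidate. They leave the Banks set and the minimal covering set open. To our knowledge, neither case has been resolved, even for constant $p<1/2$.

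> *How much randomness makes the Banks set and the minimal covering set select everybody?*

**Our Contribution.** Call a random tournament *$p$-bounded* if its comparisons are independent and each outcome has probability at least $p$. Write $A$ for the set of $n$ alternatives, $\mathit{BA}$ for the Banks set, and $\mathit{MC}$ for the minimal covering set. The abbreviation w.h.p. means with probability tending to $1$, and $\log$ has base $2$.

**Theorem 1.1.**

(a) If $p\ge 2\cdot 10^6/\ln n$, then every $p$-bounded random tournament has $\mathit{BA}=A$ w.h.p. If $p\le 1/(10\ln n)$, then some $p$-bounded random tournament has $|A\setminus \mathit{BA}|\ge n^{0.4}$ w.h.p.

(b) If $p=\omega(\ln\ln n/\ln^2 n)$, then every $p$-bounded random tournament has $|\mathit{BA}|=(1-o(1))n$ w.h.p. If $p=o(\ln\ln n/\ln^2 n)$, then some $p$-bounded random tournament has $|\mathit{BA}|=o(n)$ w.h.p.

**Theorem 1.2.** Fix $\varepsilon\in(0,1)$. If $p\ge 2^{-(2-\varepsilon)\sqrt{\log n}}$, then every $p$-bounded random tournament has $\mathit{MC}=A$ w.h.p. If $p\le 2^{-(2+\varepsilon)\sqrt{\log n}}$, then some $p$-bounded random tournament has $|\mathit{MC}|=n^{o(1)}$ w.h.p.

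The four solutions now compare as follows.

| Solution | Threshold for selecting all alternatives | Reference |
|---|---|---|
| Top cycle | $\Theta(1/n)$ | Saile and Suksompong (2020) |
| Uncovered set | $\Theta(\sqrt{\log n/n})$ | Saile and Suksompong (2020) |
| Minimal covering set | $2^{-(2+o(1))\sqrt{\log n}}$ | Theorem 1.2 |
| Banks set | $\Theta(1/\log n)$ | Theorem 1.1 |

Our starting point is an idea of Bullinger and Kraiczy (2024) from coalition formation. They greedily form cliques of logarithmic size and then enlarge them, using comparisons not yet revealed, until every outsider is vetoed by some member. They call this property *entry denial*. The same property governs our two solutions. An alternative is in the Banks set if it beats a transitive entry-denying group. It escapes being covered if the alternatives it beats form an entry-denying group.

Two new ingredients are needed. First, transitive groups cannot be merged freely, and a few strong alternatives may survive every greedy attempt. Our three-stage algorithm therefore aims its vetoes at a prescribed set. Second, the constant $2$ in Theorem 1.2 requires a tight count of the entry-denying sets of an arbitrary tournament, which we obtain from a fixed-point argument.

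## 2 Related Work

We refer to Brandt et al. (2016) for an overview of tournament solutions. Some member of the Banks set can be found greedily (Hudry, 2004), whereas deciding membership is NP-complete (Woeginger, 2003).

The probabilistic study of tournament solutions began with the top cycle (Moon and Moser, 1962). Fey (2008) treats the uncovered set and the Banks set in the uniform model, and Scott and Fey (2012) treat the minimal covering set. The conclusions of these two papers for $\mathit{BA}$ and $\mathit{MC}$ are the case $p=1/2$ of our theorems. Brandt and Seedig (2016) report that solutions discriminate much more under non-uniform models.

In the *Condorcet random model*, the alternatives are linearly ordered and every comparison is an upset with probability $p$ (Łuczak et al., 1996). This model witnesses the tightness of the thresholds of Saile and Suksompong (2020), whose paper is the closest to ours. Manurangsi and Suksompong (2022) extend that line of work to generalized kings and knockout winners.

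Several of our tools have a history. Short dominating chains and the absence of very small dominating sets are due to Erdős (1963). The bound on transitive subsets of random tournaments is due to Erdős and Moser (1964). Finding a member of a well-dispersed family inside a random set is the theme of Alweiss et al. (2021) and Frankston et al. (2021), although a second moment argument suffices here.

Our fixed point is a variant of the quantal response equilibrium of McKelvey and Palfrey (1995). Equilibrium distributions were used to find dominating sets by Alon et al. (2006). Counts of dominating tuples also appear, for a different purpose, in Ben Daniel (2026).

## 3 Preliminaries

We write $L=\ln n$ and always assume that $n$ is sufficiently large. We use the Chernoff bound in the following form: a sum of independent indicators with mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$.

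### 3.1 Tournaments and Entry Denial

A *tournament* $T=(A,\succ)$ orients every pair of distinct alternatives. We read $x\succ y$ as "$x$ dominates $y$" and extend the notation to sets. For $X\subseteq A$, let
$$D(X)=\{v\in A\setminus X: v\succ x\text{ for all }x\in X\}.$$
In particular, $D(\emptyset)=A$, and we write $D(x)$ for $D(\{x\})$.

A set $X$ is *entry-denying* if $D(X)=\emptyset$, that is, if every outsider is dominated by some member of $X$. A *chain* is a set on which $\succ$ is transitive. Its *top* is the member that dominates all other members. Note that the union of a chain $X$ and a chain contained in $D(X)$ is a chain.

**Lemma 3.1.** Every tournament on $w\ge1$ alternatives has an entry-denying chain of size at most $\lfloor\log w\rfloor+1$.

*Proof.* Choose an alternative $x$ with at most $(w-1)/2$ dominators and recurse on $D(x)$. ∎

### 3.2 Tournament Solutions

The *Banks set* $\mathit{BA}(T)$ consists of the tops of the inclusion-maximal chains.

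**Lemma 3.2.** If $F$ is an entry-denying chain of $T-y$ and $y\succ F$, then $y\in \mathit{BA}(T)$.

*Proof.* Extend $F\cup\{y\}$ to a maximal chain. Its top is not in $F$, since $y\succ F$. It is not outside $F\cup\{y\}$, since $F$ is entry-denying in $T-y$. ∎

Let $B\subseteq A$ and $y\notin B$. An alternative $z\in B$ *covers $y$ in $B$* if $z\succ y$ and there is no $x\in B$ with $y\succ x\succ z$. A nonempty set $B$ is a *covering set* if every $y\notin B$ is covered in $B$.

Every tournament has a unique inclusion-minimal covering set, denoted $\mathit{MC}(T)$ (Dutta, 1988; we use the formulation of Brandt et al., 2016). Hence $\mathit{MC}(T)$ lies in every covering set, and $\mathit{MC}(T)=A$ if and only if $A$ is the only covering set.

### 3.3 Random Tournaments

Let $0<p\le1/2$. In a *$p$-bounded random tournament*, the pairs are oriented independently, and each orientation of each pair has probability at least $p$. These probabilities may depend on the pair and on $n$. A $p$-bounded random tournament is also $p'$-bounded for every $p'\le p$.

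A *$\rho$-random subset* contains each element independently with probability $\rho$. Conditional on $T-y$, the set of alternatives dominated by $y$ can be coupled to contain a $\rho$-random subset of $A\setminus\{y\}$, for any $\rho\le p$.

## 4 Simple Obstructions

We begin with the negative halves of both theorems, for which one family of examples suffices. The *two-tier tournament* with parameters $m$ and $p$ has a set $Z$ of $m$ strong alternatives. Each member of $Z$ dominates each alternative outside $Z$ with probability $1-p$. All other pairs are oriented by fair coins.

The obstruction for the Banks set is that chains of weak alternatives are too short to veto all strong ones.

**Lemma 4.1.** Let $k=\lceil 3L\rceil$ and suppose that $n^k(pk)^m\to0$. Then w.h.p. no $y\notin Z$ with $Z\succ y$ belongs to the Banks set of the two-tier tournament.

*Proof.* The expected number of chains of size $k$ in $A\setminus Z$ is at most $n^k2^{-k(k-1)/2}=o(1)$. The probability that some $k$-subset of $A\setminus Z$ contains a dominator of every member of $Z$ is at most $n^k(pk)^m=o(1)$. Assume that neither structure exists.

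Suppose that $Z\succ y$ and that $y$ is the top of a maximal chain $X$. Then $X\cap Z=\emptyset$, so $|X|<k$. By maximality, every member of $Z$ has a dominator in $X$. Extending $X$ to a $k$-subset of $A\setminus Z$ gives a contradiction. ∎

**Proposition 4.2.** The negative statements of Theorem 1.1 hold.

*Proof.* For (a), it suffices to treat $p=1/(10L)$. Take $m=\lceil5L^2\rceil$. Then
$$n^k(pk)^m=\exp\big((3-5\ln(10/3)+o(1))L^2\big)\to0 .$$
The number of $y\notin Z$ with $Z\succ y$ is binomial with mean $(n-m)(1-p)^m=n^{1/2-o(1)}$. It exceeds $n^{0.4}$ w.h.p., and Lemma 4.1 applies.

For (b), take $m=\lceil4L^2/\ln L\rceil$. Since $\ln(1/(pk))\ge(1-o(1))\ln L$, we have $n^k(pk)^m\le\exp(-(1-o(1))L^2)$. The expected number of $y\notin Z$ that dominate a member of $Z$ is at most $npm=o(n)$. Markov's inequality and Lemma 4.1 give $|\mathit{BA}|=o(n)$ w.h.p. ∎

**Proposition 4.3.** The negative statement of Theorem 1.2 holds.

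*Proof.* It suffices to treat $p=2^{-\lambda}$ with $\lambda=(2+\varepsilon)\sqrt{\log n}$. Take $m=\lfloor2^{\lambda/2}\rfloor$ and $k=\lfloor\lambda/2-3\log\lambda\rfloor$.

The probability that some $k$-subset of $Z$ has no common dominator in $Z$ is at most
$$m^k(1-2^{-k})^{m-k}\le\exp(\lambda^2-\lambda^3/2)=o(1).$$
The probability that some $y\notin Z$ dominates more than $k$ members of $Z$ is at most
$$n(mp)^{k+1}\le n\,2^{-(\lambda/2)(\lambda/2-3\log\lambda)}=n^{1-(1+\varepsilon/2)^2+o(1)}=o(1).$$

Assume that neither event occurs, and let $y\notin Z$. The members of $Z$ dominated by $y$ lie in a $k$-subset of $Z$. A common dominator of this subset in $Z$ covers $y$ in $Z$. Thus $Z$ is a covering set and $|\mathit{MC}|\le m=n^{o(1)}$. ∎

## 5 Design of Our Three-Stage Chain Algorithm

### 5.1 Outline of the Analysis

To show that $y$ is in the Banks set, we first reveal $T-y$. By Lemma 3.2, it suffices that $y$ dominates one entry-denying chain. The comparisons of $y$ are still unrevealed, so we want many such chains with small overlaps.

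A randomized greedy procedure has many choices while $D(X)$ is large. Its last few choices, however, may always fall on the same strong alternatives. We therefore give the algorithm a set $Z$ that the end of the chain must avoid. Stage 1 denies entry to most of $Z$ with a very short chain. Stage 2 merges in further alternatives that veto the rest of $Z$. Stage 3 deals with all remaining alternatives.

> **Algorithm 1.** Input: a tournament and a set $Z\subseteq A$.
>
> 1. $X_1\leftarrow\mathrm{Shrink}(Z)$.
> 2. $X_2\leftarrow\mathrm{Veto}(X_1,\ Z\cap D(X_1))$.
> 3. $X_3\leftarrow\mathrm{Shrink}(D(X_1\cup X_2))$. Set $X=X_1\cup X_2\cup X_3$. Let $E$ be the chain given by Lemma 3.1 for the subtournament on $D(X)$, or $E=\emptyset$ if $D(X)=\emptyset$.
>
> Output: the *body* $X$ and the *ending* $E$.

We treat two regimes at once. Each specifies the number $t$ of alternatives that Stage 2 can veto in total. It also specifies the number $g(\ell)$ that a single step vetoes when $\ell$ are left.

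- **Regime I:** $p\ge1/L$, $t=\lfloor L^2/100\rfloor$, and $g(\ell)=\lceil\sqrt\ell\rceil$.
- **Regime II:** $p\ge1/L^2$, $t=\lfloor L^2/(60\ln L)\rfloor$, and $g(\ell)=\min\{\ell,\lfloor L/(10\ln L)\rfloor\}$.

The body is built in a fixed sequence of *rounds*, each adding at most one alternative. A round has *weight* $h$ if, conditional on all earlier choices, it adds any prescribed alternative with probability at most $h$.

### 5.2 Stage 1: Greedy Chain Formation

> **Shrink$(W)$.** For $j=\lceil4L\rceil,\dots,1,0$, do the following if $|W|>t(4/3)^j$. Choose $x$ uniformly among the members of $W$ with at most $3|W|/4$ dominators in $W$, and replace $W$ by $W\cap D(x)$. Return the set of chosen alternatives.

**Lemma 5.1.** On input $W$, Shrink returns a chain $X\subseteq W$ with $|W\cap D(X)|\le t$. If $W\neq\emptyset$, then $|X|\le1+4\ln|W|$. Round $j$ has weight $(2/t)(3/4)^j$.

*Proof.* Every chosen alternative dominates the earlier ones, so $X$ is a chain. Since $n\le(4/3)^{4L}$, induction shows that the current set has size at most $t(4/3)^j$ after round $j$. Each choice multiplies this size by at most $3/4$, which gives the bound on $|X|$.

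Let the current set have size $w$, and suppose that $b\ge1$ of its members have more than $3w/4$ dominators in it. One of these dominates at least $(b-1)/2$ of the others. Hence $(b-1)/2<w/4-1$, so $b<w/2$. The choice is therefore uniform among more than $w/2$ alternatives, which gives the weight. ∎

### 5.3 Stage 2: Merging in Vetoes

This is the only stage that uses the randomness of the tournament. We first record two facts about $g$.

**Lemma 5.2.** The following hold in both regimes.

(i) For $1\le\ell\le t$, we have $\mathbb P(\mathrm{Bin}(\ell,p)\ge g(\ell))\ge n^{-0.4}$.

(ii) A nonnegative integer $\ell\le t$ that is repeatedly decreased by at least $g(\ell)$ reaches $0$ within $L/5+1$ steps.

*Proof.* In Regime I, let $j=\lceil\sqrt\ell\rceil$, so that $j\le\ell$ and $\ell\ge j^2/4$. The probability in (i) is at least
$$\binom\ell jL^{-j}(1-1/L)^\ell\ge\Big(\frac{j}{4L}\Big)^je^{-2\ell/L}.$$
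The function $x\ln(4/x)$ increases on $(0,4/e)$, and $j/L\le0.1+1/L$. So the first factor on the right is at least $n^{-0.37}$. The second is at least $n^{-0.02}$. For (ii), note that $\ell-\sqrt\ell\le(\sqrt\ell-1/2)^2$. Thus $\sqrt\ell$ drops by at least $1/2$ per step, starting from at most $L/10$.

In Regime II, the probability is at least $p^{g(\ell)}\ge n^{-0.2}$, and at most $(1+o(1))L/6$ steps are needed. ∎

For disjoint sets $U$ and $U'$, define the *cell*
$$\Gamma(U,U')=\{v\notin U\cup U': v\succ U\text{ and }U'\succ v\}.$$

**Definition 5.3.** A tournament is *responsive* if the following hold.

(R1) For every $U'$ with $|U'|\le\sqrt L$, we have $|\Gamma(\emptyset,U')|\ge n^{0.9}$.

(R2) Let $U,U',Y$ be pairwise disjoint with $|U|+|U'|\le L$, $1\le|Y|\le t$, and $|\Gamma(U,U')|\ge n^{0.7}$. Then at least $n^{1/4}$ members of $\Gamma(U,U')\setminus Y$ each dominate at least $g(|Y|)$ members of $Y$.

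**Lemma 5.4.** In both regimes, a $p$-bounded random tournament is responsive with probability at least $1-\exp(-n^{1/4})$.

*Proof.* In (R1), the size of the cell is a sum of independent indicators with mean at least $(n-\sqrt L)p^{\sqrt L}=n^{1-o(1)}$.

For (R2), fix $U,U',Y$ and reveal all pairs that meet $U\cup U'$. This determines the cell and leaves the pairs between $\Gamma(U,U')\setminus Y$ and $Y$ unrevealed. If the cell has size at least $n^{0.7}$, then by Lemma 5.2(i) the number in question is a sum of independent indicators with mean at least $n^{0.3}/2$.

By the Chernoff bound, each condition fails with probability at most $\exp(-n^{0.3}/16)$. There are only $\exp(O(L^3))$ conditions. ∎

> **Veto$(X_1,Y)$.** Set $U=\emptyset$ and $U'=X_1$. While $Y\ne\emptyset$, do the following. Choose $x$ uniformly among the members of $\Gamma(U,U')\setminus Y$ that dominate at least $g(|Y|)$ members of $Y$. Replace $Y$ by $Y\cap D(x)$. Add $x$ to $U$ or to $U'$, whichever leaves the larger cell. Return the set of chosen alternatives.

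**Lemma 5.5.** Let the tournament be responsive, let $X_1$ be a chain with $|X_1|\le\sqrt L$, and let $Y\subseteq D(X_1)$ with $|Y|\le t$. Then Veto stops within $L/5+1$ rounds, each of weight $n^{-1/4}$. Its output $X_2$ is such that $X_1\cup X_2$ is a chain and $Y\cap D(X_1\cup X_2)=\emptyset$.

*Proof.* Throughout, $U\cup U'$ is a chain with $U'\succ U$, because each new alternative fits between $U$ and $U'$. The current set $Y$ lies in $D(U\cup U')$ and is therefore disjoint from $U\cup U'$.

The cell initially has size at least $n^{0.9}$ by (R1). In each round, $|\Gamma(U,U')|+1$ decreases by a factor of at most $2$. During the first $L/5+1$ rounds, the cell thus has size at least
$$n^{0.9}\,2^{-L/5-1}-1\ge n^{0.7},$$
and $|U|+|U'|\le L$. So (R2) offers at least $n^{1/4}$ choices in each of these rounds. By Lemma 5.2(ii), the set $Y$ is empty by the end of them. ∎

### 5.4 Stage 3: Completing the Chain

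Let $a=\lfloor\log t\rfloor+1$. Then $a=O(\ln L)$ and $t<2^a$.

**Theorem 5.6.** Run Algorithm 1 on a responsive tournament with $|Z|\le\exp(\sqrt L/5)$. Then:

(i) $X\cup E$ is an entry-denying chain of size at most $5L$.

(ii) $|E|\le a$ and $E\cap Z=\emptyset$.

(iii) The rounds that build $X$ have weights $h_i$, independent of $Z$, with $\sum_i\sqrt{h_i}\le22/\sqrt t$.

*Proof.* By Lemma 5.1, $|X_1|\le\sqrt L$ and $|Z\cap D(X_1)|\le t$. So Lemma 5.5 applies, $X_1\cup X_2$ is a chain, and $D(X_1\cup X_2)$ is disjoint from $Z$.

The chains $X_3$ and $E$ lie in $D(X_1\cup X_2)$ and $D(X)$, respectively. Hence $X\cup E$ is a chain and $E\cap Z=\emptyset$. The choice of $E$ makes $X\cup E$ entry-denying. Since $|D(X)|\le t$, we have $|E|\le a$. The total size is at most $\sqrt L+(L/5+1)+(4L+1)+a\le5L$.

For (iii), each call of Shrink contributes at most
$$\sqrt{2/t}\,\sum_{j\ge0}(3/4)^{j/2}\le10.6/\sqrt t .$$
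The call of Veto contributes at most $Ln^{-1/8}=o(1/\sqrt t)$. ∎

## 6 Properties of Our Algorithm

### 6.1 Small Overlaps

We now run the algorithm repeatedly, each time avoiding all earlier endings. Bodies are well dispersed because of their weights, and endings are well dispersed because they are disjoint.

**Theorem 6.1.** In both regimes, every responsive tournament admits a random entry-denying chain $F$ with the following property. If $F'$ is an independent copy of $F$, then
$$\mathbb P(|F\cap F'|\ge s)\le(1500/t)^s\qquad\text{for all integers }s\ge1 .$$

*Proof.* Let $M=\lceil10L\cdot2^{2a^3}\rceil$. Run Algorithm 1 $M$ times, where the input $Z$ of each run is the union of all earlier endings. This is allowed because
$$Ma=\exp(O((\ln L)^3))\le\exp(\sqrt L/5).$$
By Theorem 5.6, the $M$ endings are pairwise disjoint. Choose one run uniformly at random, let $X$ and $E$ be its body and ending, and put $F=X\cup E$. Let $F'=X'\cup E'$ come from an independent copy of the whole experiment. Set $h=500/t$.

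*Bodies.* Suppose that $|X\cap X'|\ge s$. Then there are distinct rounds $i_1,\dots,i_s$ and distinct rounds $j_1,\dots,j_s$ such that, for every $c\le s$, round $i_c$ of $X$ and round $j_c$ of $X'$ add the same alternative.

Fix these indices. Condition on the second experiment, on the index of the selected run in the first, and on the input of that run. The probability of this coincidence is then at most $\prod_c h_{i_c}$. By symmetry, it is also at most $\prod_c h_{j_c}$. It is therefore at most the geometric mean of the two products. Summing over the indices gives
$$\mathbb P(|X\cap X'|\ge s)\le\Big(\sum_i\sqrt{h_i}\Big)^{2s}\le h^s.\tag{1}$$

*Endings.* At most $|F'|\le5L$ of the $M$ disjoint endings of the first experiment meet $F'$. So the event that $E\cap F'\ne\emptyset$ or $E'\cap F\neq\emptyset$ has probability at most $10L/M$. Outside this event, $F\cap F'=X\cap X'$. In any case, $|F\cap F'|\le|X\cap X'|+2a$. Together with (1), this yields
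$$\mathbb P(|F\cap F'|\ge s)\le h^s+\min\{10L/M,\ h^{s-2a}\}.$$

Recall that $h\ge2^{-a}$. If $s<2a^2$, then $10L/M\le2^{-2a^3}\le h^s$. If $s\ge2a^2$, then $h^{s-2a}\le2^{2a^2}h^s\le(2h)^s$. In both cases, the probability is at most $h^s+(2h)^s\le(3h)^s$. ∎

### 6.2 Membership in the Banks Set

**Lemma 6.2.** Let $F$ and $F'$ be independent, identically distributed random subsets of a finite set. Suppose that $\mathbb P(|F\cap F'|\ge s)\le q^s$ for all $s\ge1$, and let $2q\le\rho\le1$. Then a $\rho$-random subset $R$ contains a set from the support of $F$ with probability at least $1-2q/\rho$.

*Proof.* Let $N=\sum_{G}\mathbb P(F=G)\,\rho^{-|G|}\,\mathbf 1[G\subseteq R]$. Then $\mathbb E N=1$ and
$$\mathbb E N^2=\mathbb E\,\rho^{-|F\cap F'|}\le1+\sum_{s\ge1}(q/\rho)^s\le1+2q/\rho .$$
Chebyshev's inequality gives $\mathbb P(N=0)\le2q/\rho$. ∎

**Theorem 6.3.** The positive statements of Theorem 1.1 hold.

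*Proof.* Fix $y$. We apply the preceding results to $T-y$, which has $n-1$ alternatives. This changes $t$ only by a factor of $1+o(1)$.

By Lemma 5.4, $T-y$ is responsive with probability $1-o(n^{-2})$. Condition on a responsive outcome, take $F$ from Theorem 6.1, and let $q=1500/t$. By Lemma 3.2, $y\in \mathit{BA}(T)$ as soon as $y$ dominates a set from the support of $F$.

For (a), use Regime I, where $q=(1.5\cdot10^5+o(1))/L^2$. Let $\rho=p/\lceil3L\rceil$, so that $\rho\ge4q$. The set of alternatives dominated by $y$ can be coupled to contain $\lceil3L\rceil$ independent $\rho$-random subsets. By Lemma 6.2, each of them contains a set from the support of $F$ with probability at least $1/2$. Hence
$$\mathbb P(y\notin \mathit{BA}(T))\le2^{-3L}+o(n^{-2})=o(n^{-2}).$$
A union bound over $y$ completes the proof of (a).

For (b), use Regime II, where $q=O(\ln L/L^2)=o(p)$. Lemma 6.2 with $\rho=p$ gives $\mathbb P(y\notin \mathit{BA}(T))=o(1)$, uniformly in $y$. Markov's inequality gives $|A\setminus \mathit{BA}(T)|=o(n)$ w.h.p. ∎

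Together with Proposition 4.2, this proves Theorem 1.1.

## 7 A Case against Proper Covering Sets

For the minimal covering set, the entry-denying groups need not be transitive. The proof of Proposition 4.3 rests on the fact that, in a uniformly random tournament on $2^{\lambda/2}$ alternatives, a $2^{-\lambda}$-random subset is entry-denying with probability at most about $2^{-\lambda^2/4}$. We show that no small tournament does essentially worse.

The idea is to sample from a distribution that is proportional to the chance of surviving the sample. The entropy of this distribution then controls both the size of the sample and the number of different samples.

**Lemma 7.1.** Consider any tournament on a nonempty set $V$ with $|V|\le2^\lambda$. As $\lambda\to\infty$, a $2^{-\lambda}$-random subset of $V$ is entry-denying with probability at least $2^{-\lambda^2/4-O(\lambda\log\lambda)}$, uniformly over all such tournaments.

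*Proof.* Let $d=\lceil2\log\lambda\rceil$. For a probability distribution $\nu$ on $V$, let $H(\nu)$ be its entropy in bits, and define
$$s_\nu(z)=\frac{\nu(z)}2+\sum_{x:\,z\succ x}\nu(x),\qquad\kappa(\nu)=H(\nu)+d,\qquad\Phi(\nu)=\sum_{z\in V}s_\nu(z)^{\kappa(\nu)}.$$
Every pair is oriented in exactly one way, so
$$\sum_z\nu(z)s_\nu(z)=\tfrac12.\tag{2}$$
In particular, $\Phi(\nu)>0$. The map $\nu\mapsto s_\nu^{\kappa(\nu)}/\Phi(\nu)$ is thus a continuous map from the simplex to itself. By Brouwer's theorem it has a fixed point $\nu$, which we now drop from the notation.

For $z$ in the support of $\nu$, we have $\log\Phi=\kappa\log s(z)-\log\nu(z)$. Averaging over $\nu$ and using Jensen's inequality with (2), we obtain
$$\log\Phi=H+\kappa\sum_z\nu(z)\log s(z)\le H-\kappa=-d .$$

Let $k=\lceil\kappa\rceil$. Since $H\le\lambda$, we have $k\le2\lambda$. Draw $k$ independent samples from $\nu$. An alternative $z$ dominates all of them with probability at most $s(z)^k\le s(z)^\kappa$. So the samples fail to form an entry-denying set with probability at most $\Phi\le\lambda^{-2}$.

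Let $N$ be the number of $k$-tuples whose entries form an entry-denying set. The sampled tuple has entropy $kH$. Conditioning on whether it is one of these $N$ tuples gives
$$kH\le1+\log N+\lambda^{-2}\cdot k\lambda\le\log N+3 .$$

A set arises from at most $k^k$ tuples. So there are at least $2^{kH-3}k^{-k}$ entry-denying sets of size at most $k$. The random subset equals any given one of them with probability at least
$$2^{-\lambda k}(1-2^{-\lambda})^{|V|}\ge2^{-\lambda k-2}.$$
The logarithm of the probability in the lemma is therefore at least $-k(\lambda-H)-k\log k-5$. Finally,
$$k(\lambda-H)\le(H+d+1)(\lambda-H)\le\lambda^2/4+(d+1)\lambda .\qquad∎$$

For the rest of this section, fix $\varepsilon\in(0,1)$ and let
$$p=2^{-(2-\varepsilon)\sqrt{\log n}},\qquad b=\lceil3L/p\rceil,\qquad r=\lceil4L/p^2\rceil .$$
Both $b$ and $r$ are $n^{o(1)}$.

**Lemma 7.2.** A $p$-bounded random tournament has the following properties w.h.p.

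(M1) For every $z$ and every $S\subseteq A\setminus\{z\}$ with $|S|<b$, there is $y\notin S\cup\{z\}$ such that $y\succ z$ and the set $\{x\in S:y\succ x\}$ is entry-denying within $S$.

(M2) There are no disjoint sets $S,Y$ of size $b$ with $S\succ Y$.

(M3) For any $3r$ distinct alternatives $x_1,\dots,x_r,y_1,\dots,y_r,z_1,\dots,z_r$, there are $i,j$ with $y_i\succ x_j\succ z_i$.

(M4) For all distinct $y,z$, at least $rb$ alternatives $x$ satisfy $y\succ x\succ z$.

*Proof.* For (M1), fix $z$ and $S$ and reveal the pairs within $S$. Apply Lemma 7.1 with $\lambda=\log b=(2-\varepsilon+o(1))\sqrt{\log n}$, noting that $2^{-\lambda}\le p$. (If $S=\emptyset$, only $y\succ z$ is required.) The alternatives $y\notin S\cup\{z\}$ qualify independently, each with probability at least
$$p\cdot2^{-\lambda^2/4-O(\lambda\log\lambda)}=n^{-(1-\varepsilon/2)^2-o(1)}\ge n^{-1+\varepsilon/2}.$$
So none qualifies with probability at most $\exp(-n^{\varepsilon/2}/2)$. There are only $\exp(n^{o(1)})$ choices of $z$ and $S$.

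Property (M2) fails with probability at most $n^{2b}(1-p)^{b^2}\le n^{-b}$. In (M3), the $r^2$ events depend on disjoint sets of pairs, so the failure probability is at most $n^{3r}(1-p^2)^{r^2}\le n^{-r}$. Property (M4) follows from the Chernoff bound and a union bound, since each count has mean at least $p^2(n-2)=n^{1-o(1)}$. ∎

**Theorem 7.3.** The positive statement of Theorem 1.2 holds.

*Proof.* It suffices to treat the value of $p$ fixed above. Assume (M1)–(M4), and let $B$ be a covering set. We show in three steps that $B=A$.

First, every $z\in B$ has at least $b$ dominators in $B$. Otherwise, apply (M1) to $z$ and $S=B\cap D(z)$. The resulting $y$ dominates $z$ and is not in $S$, so $y\notin B$. Let $z'$ cover $y$ in $B$. Then $z'\neq z$, and $y\succ z\succ z'$ is impossible, so $z'\in S$. By (M1), either $y\succ z'$, or $y\succ x\succ z'$ for some $x\in S$. Both contradict the choice of $z'$.

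Second, $|A\setminus B|<rb$. If $z$ covers $y$ in $B$, then all of $B\cap D(z)$ dominates $y$. By the first step and (M2), each $z\in B$ therefore covers fewer than $b$ alternatives. In particular, $|B|\ge n/(b+1)\ge2r$.

Assign to every $y\notin B$ one alternative that covers it. Suppose that $r$ distinct alternatives $z_1,\dots,z_r$ are assigned, to $y_1,\dots,y_r$ respectively. Then any $r$ further members $x_1,\dots,x_r$ of $B$ contradict (M3). So fewer than $r$ alternatives are assigned, and $|A\setminus B|<rb$.

Third, suppose that some $y\notin B$ exists, and let $z$ cover it. By (M4) and the second step, some $x\in B$ satisfies $y\succ x\succ z$. This is a contradiction. ∎

Together with Proposition 4.3, this proves Theorem 1.2.

## 8 Conclusion

We determined how much independent noise forces the Banks set and the minimal covering set to select every alternative. The two solutions cannot be told apart in uniformly random tournaments, yet their thresholds differ greatly. The minimal covering set passes from $n^{o(1)}$ alternatives to all of them at a single threshold. The Banks set first becomes almost everything and needs a much larger $p$ to become everything.

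Saile and Suksompong (2020) also mention the bipartisan set. It has no threshold of this kind, because the uniform model is $p$-bounded for every $p$, and there the bipartisan set contains half of the alternatives on average (Fisher and Ryan, 1995).

Our results carry over to their model with a fixed odd number $k$ of voters. There, all pairwise opinions are independent and take either direction with probability at least $q$. The resulting majority tournaments are exactly the $p$-bounded ones for $p=\mathbb P(\mathrm{Bin}(k,q)>k/2)=\Theta(q^{(k+1)/2})$. For example, the Banks set has threshold $q=\Theta((\log n)^{-2/(k+1)})$ for selecting all alternatives.

Several directions remain. We did not optimize the constants in Theorem 1.1(a), and we do not know whether that threshold is sharp. Our positive results apply to the Condorcet random model, but our obstructions do not, so the thresholds for that particular model may be lower. Finally, it would be interesting to develop entry denial for transitive voter preferences, where the comparisons are dependent.
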